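# Clustering Theorem for Extended Bose-Hubbard Gibbs States with Arbitrarily Strong Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove exponential clustering at high temperature for the extended Bose-Hubbard model on any graph of bounded degree, with on-site repulsion $U>0$ and nearest-neighbor repulsion $K$ of any finite strength. Earlier clustering theorems treat $K=0$. For $K>0$ the Gibbs state does not approach a product state as $\beta\to0$, and its correlation length in this limit can be arbitrarily large. We therefore expand around the interacting classical gas, which we control by a contracting birth-death chain. The clustering bound holds in trace norm, and on $\mathbb Z^D$ its prefactor is linear in the smaller boundary. We also sharpen the low-boson-density inequality. As a consequence, the model has a unique thermodynamic limit at high temperature and no entropic order.

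## 1 Introduction

For quantum spins and fermions with bounded local interactions, correlations decay exponentially above a temperature that does not depend on the system size [3, 4]. In that regime the Gibbs state is a small perturbation of a product state. Lattice bosons have no infinite-temperature state, and whether heating removes long-range correlations depends on the model. This article treats a class of Hamiltonians that contains the extended Bose-Hubbard model

$$H_{\rm EBH}=-J\sum_{x\sim y}(a_x^*a_y+{\rm h.c.})+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big]+K\sum_{x\sim y}n_xn_y .\tag{1}$$

For $K=0$, Tong, Kuwahara and Gong [1] proved high-temperature clustering by expanding around the product state of the on-site terms. Typical occupation numbers are of order $\beta^{-1/2}$, so each hopping term in $\beta H$ is of order $\beta^{1/2}$. The term $\beta Kn_xn_y$, however, stays of order one at every high temperature.

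We prove the following for every $U>0$ and every finite $K\ge0$, above a size-independent temperature (Section 2.4 has the precise statements).

- (i) The joint state of two regions approaches the product of its marginals in trace norm, exponentially fast in their distance.
- (ii) The $s$-th moment of the local particle number is at most $C^s(\sqrt{s/\beta}+s)^s$.
- (iii) On $\mathbb Z^D$, the thermodynamic limit exists and does not depend on the boundary condition.

Earlier expansions for bosons at high temperature concern on-site repulsion. Ueltschi [5] treated the standard model, and [1] allowed inhomogeneous couplings, squeezing and polynomial observables. Tong and Kuwahara [2] then covered long-range hopping. Their convergence criterion fails for $n_xn_y$, and they list extended Hubbard interactions among those that may support nontrivial high-temperature behavior.

Nearby models do behave nontrivially. Han et al. [6] found that lattice bosons can order at all high temperatures, a phenomenon they call entropic order. For the repulsion $n_x^pn_y^p$ with $p>1$ and a linear on-site energy, this was proved in [8, 9]. Huang et al. [7] gave large-flavor and numerical evidence for such order in the arithmetic Ising model, which is (1) with $U=J=0$ and $\mu<0$, and in a quantum analogue. Our result shows that for the bilinear repulsion any $U>0$ rules out entropic order, however large $K/U$ is.

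Statements (i) and (ii) are also stronger than those of [1] in several respects when $K=0$. The estimate is in trace norm, its prefactor involves only the smaller region, and the moment bound is sharp for $s\le1/\beta$. No upper bound on the on-site repulsion and no lower bound on the chemical potential are needed.

The proof draws on several known ideas. The counting of Dyson terms comes from [1], and the sorting of paths around classical configurations is standard for quantum perturbations [10]. We use path coupling [11] to verify coupling independence [12]. The selection of a sphere that carries little influence follows [13]. Lemma 4 is in the spirit of complete analyticity [14] and of the classical zero-freeness theorem of Shao and Shi [15]. The new ingredients are a metric in which the classical gas contracts for every $K/U$, and an operator-valued expansion that carries this property over to the quantum state.

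Section 2 states the results and Section 3 explains the technique. Section 4 proves the main theorems and Section 5 the lemmas. Sections 6 and 7 contain implications and a discussion, and Section 8 concludes. The letter $C$ denotes positive constants that depend only on the model parameters $\mathfrak d,U,K,\mu,J$ and may change from line to line. "Small $\beta$" means below a threshold depending on the same parameters, and $\beta_c\le1/16$ is the least of the finitely many thresholds that occur.

## 2 Mathematical Setup and Preliminaries

### 2.1 Graphs

Let $(V,E)$ be a finite connected simple graph with degrees at most $\mathfrak d\ge2$ and graph distance $\operatorname{dist}$. For $\Gamma\subseteq V$, let $\partial\Gamma$ be the set of sites outside $\Gamma$ that have a neighbor in $\Gamma$. For $G\subseteq E$, let $V_G$ be the set of endpoints of its edges. A set $S\subseteq V\setminus(X\cup Y)$ *separates* $X$ from $Y$ if every path from $X$ to $Y$ meets $S$.

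A set of sites or of edges is *attached* to $B\subseteq V$ if each of its connected components contains a site of $B$. The empty set is attached to every $B$.

A connected set of $k$ sites or $k$ edges that contains a given site is covered by a walk of length at most $2k$ from that site. Hence there are at most $\mathfrak d^{2k}$ such sets. Assigning to each component one of its sites in $B$ gives

$$\sum_{\Gamma\text{ attached to }B}y^{|\Gamma|}\le e^{2\mathfrak d^2y|B|}\qquad\Big(0\le y\le\frac1{2\mathfrak d^2}\Big),\tag{2}$$

and the same bound holds for edge sets.

### 2.2 Extended Bose-Hubbard Class of Hamiltonians

On $\mathcal H=\bigotimes_{x\in V}\ell^2(\mathbb N_0)$ we consider $H=-I+W$, where

$$I=\sum_{\{x,y\}\in E}\big(J_{xy}a_x^*a_y+\widetilde J_{xy}a_x^*a_y^*+{\rm h.c.}\big),\qquad W=\sum_{x\in V}W_x(n_x)+\sum_{\{x,y\}\in E}K_{xy}n_xn_y,$$

and $W_x(k)=U_xk(k-1)/2-\mu_xk$. The amplitudes $J_{xy},\widetilde J_{xy}$ may be complex. For fixed $U>0$ and $J,K,\mu\ge0$, we assume

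$$|J_{xy}|,|\widetilde J_{xy}|\le J,\qquad U_x\ge U,\qquad\mu_x\le\mu,\qquad0\le K_{xy}\le K.\tag{3}$$

Finite-range models are included by adding edges. Freezing the occupation of a site only lowers the chemical potentials of its neighbors, so it preserves (3).

Write $N_X=\sum_{x\in X}n_x$. With graph-dependent constants, $W\ge cN_V^2-c'$ and $\|I\psi\|\le c''\|(N_V+1)\psi\|$. As in [1, Appendix A], it follows that $H$ is self-adjoint on the domain of $W$ and that $e^{-\beta H}$ is trace class. Also $\|Ie^{-sW}\|=O(s^{-1/2})$ as $s\to0$, so the Dyson series of $e^{-\beta H}$ in powers of $I$ converges in norm.

### 2.3 Correlation Function and Norms

Let $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$, and let $\rho_X$ be its marginal on $X$. For disjoint nonempty $X,Y\subset V$, put

$$C_\beta(O_X,O_Y)=\operatorname{Tr}(O_XO_Y\rho)-\operatorname{Tr}(O_X\rho)\operatorname{Tr}(O_Y\rho),\qquad\Delta(X,Y)=\|\rho_{X\cup Y}-\rho_X\otimes\rho_Y\|_1 .$$

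Here $\|\cdot\|_1$ is the trace norm and $\|\cdot\|$ is the operator norm. For bounded observables, $|C_\beta(O_X,O_Y)|\le\Delta(X,Y)\|O_X\|\|O_Y\|$.

### 2.4 Main Results: Precise Statements

Throughout, we assume (3) and $0<\beta\le\beta_c$. Neither $\beta_c$ nor any constant below depends on $|V|$.

**Theorem 1 (Low-Boson-Density Inequality).** *For all $X\subseteq V$ and $0\le t\le1$,*

$$\operatorname{Tr}(e^{tN_X}\rho)\le\exp\big[C|X|(1+t^2/\beta)\big].$$

*In particular, $\operatorname{Tr}(n_x^s\rho)\le C^s(\sqrt{s/\beta}+s)^s$ for all sites $x$ and integers $s\ge1$.*

*Remark.* This implies the bound $C^ss!\,\beta^{-s/2}$ of [1]. For $s\le1/\beta$ it replaces $s!$ by $\sqrt{s!}$, which matches the decoupled model [1, Section 7.1] up to a factor $C^s$.

**Theorem 2 (Clustering at Arbitrary Repulsion).** *There is a finite $\xi$, depending only on $\mathfrak d,U,K,\mu$, such that the following hold for all disjoint nonempty $X,Y\subset V$.*

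*(a) With $m=\min\{|X|,|Y|\}$,*

$$\Delta(X,Y)\le8m\,e^{C\beta^{1/4}m}\,e^{-\operatorname{dist}(X,Y)/\xi}.$$

*(b) If $S$ separates $X$ from $Y$, then*

$$\Delta(X,Y)\le12|S|\,e^{-\operatorname{dist}(S,X\cup Y)/\xi}.$$

*(c) Suppose that every ball of radius $r$ has at most $(2r+1)^D$ sites, as on subgraphs of $\mathbb Z^D$ and on tori. Then, with $C_D$ depending only on $D$ and $\xi$,*

$$\Delta(X,Y)\le C_D\min\{|\partial X|,|\partial Y|\}\,e^{-\operatorname{dist}(X,Y)/(3\xi)}.$$

*Remark.* For $K>0$ the length $\xi$ cannot tend to zero with $\beta$, and it must diverge as $K/U\to\infty$ (Proposition 2). For $K=0$ the decay factor $(C\sqrt\beta)^{\operatorname{dist}(X,Y)}$ of [1] also holds in trace norm (Proposition 3).

The first corollary extends the bound of [1, Theorem 2] to all $K$, with a $\beta$-independent length.

**Corollary 1 (Unbounded Observables).** *If $O_X,O_Y$ are polynomials in the creation and annihilation operators on $X$ and $Y$, then*

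$$|C_\beta(O_X,O_Y)|\le C^{|X|+|Y|}\,\|O_Xe^{-\sqrt\beta N_X}\|\,\|O_Ye^{-\sqrt\beta N_Y}\|\,e^{-\operatorname{dist}(X,Y)/(2\xi)}.$$

**Corollary 2 (Absence of Entropic Order).** *Let couplings satisfying (3) be given on $\mathbb Z^D$. Consider the Gibbs states on boxes increasing to $\mathbb Z^D$, with arbitrary frozen occupation numbers outside. Their marginals on every finite set converge in trace norm, and the limit does not depend on the boxes or on the frozen values. If the couplings are translation invariant, so is the limit. In particular, there is no checkerboard order.*

## 3 Main Technique: Expansion around the Interacting Classical Gas

We keep all of $W$ in the reference measure and treat only the quantum jumps and very large occupations as perturbations.

The following observation motivates this choice, although the proof does not use it. As $\beta\to0$, the variables $y_x=\sqrt\beta\,n_x$ of model (1) have a density proportional to $\exp(-\frac U2\sum y_x^2-K\sum y_xy_{x'})$. This density is log-concave in the coordinates $\ln y_x$ for every $K\ge0$, which suggests that there is only one phase.

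### 3.1 Pinnings

Set $M=\lceil\beta^{-2/3}\rceil$ and $\Omega=\{0,\dots,M\}$. A *pinning* is an element $\tau\in(\Omega\cup\{*\})^V$. Sites with $\tau_x=*$ are *free* and form the set $\Lambda_\tau$, and the other sites are *pinned*. Two pinnings are *adjacent at $v$* if they differ only at $v$. For $n\in\Omega^V$, let $\tau[n,B]$ be the pinning that equals $n$ on $B$ and $\tau$ elsewhere.

Let $H^\tau$ be the operator on the free sites obtained from $H$ in two steps: delete the terms of $I$ that touch a pinned site, and substitute $n_x=\tau_x$ in $W$ at the pinned sites. The free sites are not truncated. Define

$$Z(\tau)=\operatorname{Tr}e^{-\beta H^\tau},\qquad\rho^\tau=Z(\tau)^{-1}e^{-\beta H^\tau}\otimes\bigotimes_{x\notin\Lambda_\tau}|\tau_x\rangle\langle\tau_x|.$$

When all sites are free, $\rho^\tau=\rho$.

The *classical gas* $\nu^\tau$ is the probability measure proportional to $e^{-\beta W(n)}$ on those $n\in\Omega^V$ that agree with $\tau$ at the pinned sites. We write $Z_0(\tau)$ for its normalization, $\mathbb E^\tau$ for its expectation, and

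$$\Xi(\tau)=Z(\tau)/Z_0(\tau)>0 .$$

If a site $x$ and all its neighbors are pinned, changing the value of $\tau_x$ shifts the energy by a constant. This gives the following Markov property.

**(M)** Such a change affects neither $\Xi(\tau)$ nor the marginals of $\rho^\tau$ and $\nu^\tau$ on $V\setminus\{x\}$.

### 3.2 Four Lemmas

The lemmas below hold for small $\beta$ and are proved in Section 5.

**Lemma 1 (One-site estimate).** *Let $\pi(k)\propto e^{-\beta[U'k(k-1)/2-\mu'k]}$ be a probability measure on $\mathbb N_0$ or on $\Omega$, where $U'\ge U$ and $\mu'\le\mu$. Then $\mathbb E_\pi e^{tk}\le e^{C(1+t^2/\beta)}$ for all $t\ge0$. In particular, $\mathbb E_\pi k\le C\beta^{-1/2}$ and $\mathbb E_\pi k^2\le C\beta^{-1}$.*

Under $\nu^\tau$, the conditional law of a free site given all the others has this form.

**Lemma 2 (Coupling independence).** *There is $C_0\ge1$, depending only on $\mathfrak d,U,K,\mu$, with the following property. If $\tau,\tau'$ are adjacent at $v$, then $\nu^\tau$ and $\nu^{\tau'}$ have a coupling $(n,n')$ with*

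$$\mathbb E\,|\{x\ne v:n_x\ne n'_x\}|\le C_0 .$$

Fix $R=\lceil16C_0\rceil$ and $b=\mathfrak d^{R+1}$. By the pigeonhole principle, this coupling satisfies

$$\mathbb E\,|\{x:\operatorname{dist}(x,v)=r,\ n_x\ne n_x'\}|\le\tfrac1{16}\tag{4}$$

for some $r\in\{1,\dots,R\}$. We call $B=\{x:\operatorname{dist}(x,v)\le r\}$ a *good ball* for $(\tau,\tau')$. It has at most $b$ sites, and $\tau[n,B]=\tau'[n,B]$ for every $n$.

**Lemma 3 (Local expansion).** *There is $\delta=C\beta^{1/4}$ with the following property. Fix a pinning $\tau$ and a set $B\subseteq V$. For $\Gamma\subseteq\Lambda_\tau$ attached to $B$, put $\tau_\Gamma^n=\tau[n,B\cup\Gamma\cup\partial\Gamma]$. There are operators $A_\Gamma(n)$ on the sites of $\Gamma$, with $A_\emptyset=1$, such that*

$$\Xi(\tau)\rho^\tau=\sum_\Gamma\mathbb E^\tau\big[\Xi(\tau_\Gamma^n)\,\omega_\Gamma^n\big],\qquad\omega_\Gamma^n:=A_\Gamma(n)\otimes\operatorname{Tr}_\Gamma\rho^{\tau_\Gamma^n},\tag{5}$$

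*where the sum runs over all such $\Gamma$. For all $X\subseteq V$ and $0\le t\le1$,*

$$\|e^{tN_{X\cap\Gamma}}A_\Gamma(n)\|_1\le\delta^{|\Gamma|}e^{Ct^2|X|/\beta}.\tag{6}$$

We will repeatedly use one geometric fact. If $|\Gamma|=k$, then $B\cup\Gamma\cup\partial\Gamma$ has at most $|B|+(\mathfrak d+1)k$ sites, and all of them lie within distance $k$ of $B$.

**Lemma 4 (Ratios of partition functions).** *There is $\varepsilon=C\beta^{1/4}$ such that $|\ln\Xi(\tau)-\ln\Xi(\tau')|\le\varepsilon$ for all adjacent $\tau,\tau'$.*

For small $\beta$ we have $(\mathfrak d+1)\varepsilon\le\ln2$. Dividing (5) by $\Xi(\tau)$ therefore gives

$$\rho^\tau=\sum_\Gamma\mathbb E^\tau\big[c_\Gamma(n)\,\omega_\Gamma^n\big],\qquad0<c_\Gamma(n)\le e^{\varepsilon|B|}2^{|\Gamma|},\qquad|\ln c_\emptyset(n)|\le\varepsilon|B|.\tag{7}$$

## 4 Proofs of the Main Theorems

### 4.1 Low-Boson-Density Inequality

Apply (7) with all sites free and $B=X$. In $\omega_\Gamma^n$, the sites of $X\setminus\Gamma$ are pinned to $n$. Hence (6) and (2) give

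$$\operatorname{Tr}(e^{tN_X}\rho)\le e^{\varepsilon|X|}\,e^{4\mathfrak d^2\delta|X|}\,e^{Ct^2|X|/\beta}\;\mathbb E^\tau e^{t\sum_{x\in X}n_x}.$$

We remove the factors $e^{tn_x}$ one at a time, each time conditioning on all other sites and using Lemma 1. This bounds the last expectation by $e^{C|X|(1+t^2/\beta)}$ and proves the first claim.

For the moments, use $n_x^s\le(s/t)^se^{tn_x}$ with $t=\min\{1,\sqrt{\beta s}\}$, so that $t^2/\beta\le s$. ∎

### 4.2 Clustering Theorem

Set $\xi=R/\ln2$ and $\theta=e^{-1/\xi}=2^{-1/R}\in[\frac12,1)$. The main step is a bound that does not depend on the size of the observed region.

**Proposition 1 (Local indistinguishability).** *If $\tau,\tau'$ are adjacent at $v$, then for every nonempty $X\subseteq V$,*

$$\|\rho^\tau_X-\rho_X^{\tau'}\|_1\le4\,\theta^{\operatorname{dist}(v,X)}.$$

**Proof.** Fix an operator $O$ on $X$ with $\|O\|\le1$, and let $f(\tau)=\operatorname{Tr}(O\rho^\tau)$. Let $\Theta\ge2$ be the least number such that

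$$|f(\tau)-f(\tau')|\le\Theta\,\theta^{\operatorname{dist}(v,X)}$$

for all $v$ and all pinnings adjacent at $v$. It is finite because there are finitely many pinnings. We show that $\Theta\le4$.

Take such a pair and put $d=\operatorname{dist}(v,X)$. If $d\le R$, then $|f(\tau)-f(\tau')|\le2\le4\theta^d$. Now assume $d>R$. Let $B$ be a good ball and put $d'=d-R$, so that $\operatorname{dist}(B,X)\ge d'\ge1$. For $|\Gamma|=k$ we claim that

$$\big|\operatorname{Tr}[(O-f(\tau))\,\omega_\Gamma^n]\big|\le\delta^k\big(|B|+(\mathfrak d+1)k\big)\Theta\,\theta^{d'-k}\le|B|\,\Theta\,\theta^{d'}\,[2(\mathfrak d+2)\delta]^k.\tag{8}$$

If $\Gamma\cap X=\emptyset$, the trace equals $\operatorname{Tr}A_\Gamma(n)\cdot[f(\tau_\Gamma^n)-f(\tau)]$. Passing from $\tau$ to $\tau_\Gamma^n$ one site at a time gives the first inequality. If $\Gamma$ meets $X$, then $k\ge d'$, and the trivial bound $2\delta^k$ suffices. The second inequality follows from $\theta\ge\frac12$ and Bernoulli's inequality.

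Now insert (7) into $\operatorname{Tr}[(O-f(\tau))\rho^\tau]=0$ and separate the term $\Gamma=\emptyset$:

$$f(\tau)-\mathbb E^\tau f(\tau[n,B])=\mathbb E^\tau\big[(c_\emptyset-1)\big(f(\tau[n,B])-f(\tau)\big)\big]+\sum_{\Gamma\ne\emptyset}\mathbb E^\tau\big[c_\Gamma\operatorname{Tr}[(O-f(\tau))\omega_\Gamma^n]\big].$$

By (7), (8) and (2), the right-hand side has modulus at most

$$b\,\Theta\,\theta^{d'}\Big[(e^{\varepsilon b}-1)+e^{\varepsilon b}\big(e^{8\mathfrak d^2(\mathfrak d+2)\delta b}-1\big)\Big].$$

Since $b$ does not depend on $\beta$, this is at most $\Theta\theta^{d'}/16$ for small $\beta$. The same estimate holds for $\tau'$.

By (M), $f(\tau[n,B])=f(\tau'[n,B])$ depends only on the values of $n$ at distance exactly $r$ from $v$. Changing one of these values changes it by at most $\Theta\theta^{d'}$. By (4), its expectations under $\nu^\tau$ and $\nu^{\tau'}$ therefore differ by at most $\Theta\theta^{d'}/16$. Altogether,

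$$|f(\tau)-f(\tau')|\le\tfrac3{16}\Theta\,\theta^{d-R}=\tfrac38\Theta\,\theta^d .$$

Thus $\Theta\le\max\{4,\frac38\Theta\}$, so $\Theta\le4$. Taking the supremum over $O$ finishes the proof. ∎

**Proof of Theorem 2(a).** Assume $m=|Y|$ and put $d=\operatorname{dist}(X,Y)$. For $O$ on $X\cup Y$ with $\|O\|\le1$, define

$$\bar O=O-\mathbb 1_X\otimes\operatorname{Tr}_X[(\rho_X\otimes\mathbb 1_Y)O].$$

Then $\|\bar O\|\le2$ and $\operatorname{Tr}(\bar O\rho)=\operatorname{Tr}[O(\rho_{X\cup Y}-\rho_X\otimes\rho_Y)]$. Moreover, $\operatorname{Tr}[\bar O(\rho_X\otimes T)]=0$ for every trace-class $T$ on $Y$.

Apply (7) with all sites free and $B=Y$, and let $|\Gamma|=k$. Suppose first that $\Gamma\cap X=\emptyset$. The sites of $Y\setminus\Gamma$ are pinned, so the marginal of $\omega_\Gamma^n$ on $X\cup Y$ is $\rho_X^{\tau_\Gamma^n}\otimes T$ with $\|T\|_1\le\delta^k$. Proposition 1, applied one site at a time, gives

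$$|\operatorname{Tr}(\bar O\omega_\Gamma^n)|\le2\delta^k\|\rho_X^{\tau_\Gamma^n}-\rho_X\|_1\le8\delta^k\big(m+(\mathfrak d+1)k\big)\theta^{d-k}\le8m\,\theta^d[2(\mathfrak d+2)\delta]^k.$$

If $\Gamma$ meets $X$, then $k\ge d$, and the last bound holds trivially. Summing with (7) and (2), we obtain

$$|\operatorname{Tr}(\bar O\rho)|\le8m\,\theta^d\exp\big[\varepsilon m+8\mathfrak d^2(\mathfrak d+2)\delta m\big].$$

The supremum over $O$ gives (a). ∎

**Proof of Theorem 2(b) and (c).** Let $\tau$ pin $S$ to zero and leave all other sites free. The state $\rho^\tau$ is a product over the components of $V\setminus S$, so $\rho^\tau_{X\cup Y}=\rho_X^\tau\otimes\rho_Y^\tau$. By Proposition 1, each of $\rho_{X\cup Y},\rho_X,\rho_Y$ is within $4|S|\theta^{\operatorname{dist}(S,X\cup Y)}$ of its pinned counterpart. The triangle inequality gives (b).

Part (c) is trivial if $d=\operatorname{dist}(X,Y)=1$. Otherwise put $r=\lfloor d/2\rfloor$ and $S=\{x:\operatorname{dist}(x,X)=r\}$. This set separates $X$ from $Y$, lies at distance at least $r$ from both, and has at most $(2r+1)^D|\partial X|$ sites. Apply (b), and then exchange the roles of $X$ and $Y$. ∎

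## 5 Technical Lemmas

### 5.1 Auxiliary Result

**Proof of Lemma 1.** Let $\pi_0$ be the law on $\mathbb N_0$ with $U'=U$ and $\mu'=\mu$. The ratio $\pi/\pi_0$ is nonincreasing, so $\pi_0$ stochastically dominates $\pi$. It therefore suffices to treat $\pi_0$.

The terms with $k\le\beta^{-1/2}$ show that the normalization of $\pi_0$ is at least $e^{-U/2}\beta^{-1/2}$. For the numerator we use

$$\frac U2k(k-1)-\mu k\ge\frac U4k^2-C,\qquad tk\le\frac{\beta U}8k^2+\frac{2t^2}{\beta U}.$$

These bound it by $Ce^{2t^2/(\beta U)}\sum_ke^{-\beta Uk^2/8}\le C\beta^{-1/2}e^{2t^2/(\beta U)}$. The moment bounds follow by taking $t=\sqrt\beta$. ∎

### 5.2 Coupling of the Classical Gas

**Proof of Lemma 2.** The argument has four steps.

*Step 1: a contracting birth-death chain.* Fix a pinning $\tau$ with free set $\Lambda$. Let $e_x$ be the unit vector at $x$, and set

$$q_x(n)=e^{-\beta[W(n+e_x)-W(n)]}=\exp\Big[-\beta\Big(U_xn_x-\mu_x+\sum_{y\sim x}K_{xy}n_y\Big)\Big].$$

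Let $\mathcal L$ generate the chain on $\Omega^\Lambda$ in which $n_x$ increases by one at rate $p_x(n)=(n_x+1)q_x(n)\mathbf 1[n_x<M]$ and decreases by one at rate $n_x$. This chain is irreducible and reversible for $\nu^\tau$.

Put $Q=U+\mathfrak dK$, $\eta=U/(2Q)$ and $L=(27Q\beta)^{-1/2}$, and assume $L\ge2$. Define

$$\varphi(k)=k+\frac{\eta Lk}{L+k},\qquad g(k)=\frac{\varphi(k+1)}{k+1}\in[1,2].$$

The forward differences of $\varphi$ satisfy

$$1\le\nabla\varphi(k)\le2,\qquad\nabla^2\varphi(k)=-\frac{2\eta L^2}{(L+k)(L+k+1)(L+k+2)}.$$

Let $\mathsf d$ be the path metric on $\Omega^\Lambda$ in which changing one coordinate from $k$ to $k+1$ has length $g(k)$.

Consider $n$ and $n'=n+e_x$, with $n_x=k<M$. We couple two copies of the chain as follows. Each move is made by both copies at the smaller of its two rates, and by the faster copy alone at the remaining rate. We now bound the drift of $\mathsf d$ at $(n,n')$. Write

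$$w=\beta\sum_{y\sim x}K_{xy}n_y,\qquad u=w+\beta Uk.$$

Since all occupations are at most $M$, we have $0\le u\le\beta QM=O(\beta^{1/3})$.

A single move at $x$ preserves $n_x\le n'_x$. Also $q_x(n')\le q:=q_x(n)$. Moves at $x$ therefore contribute at most

$$[q\varphi(k+2)-\varphi(k+1)]-[q\varphi(k+1)-\varphi(k)]=\nabla^2\varphi(k)+(q-1)\nabla\varphi(k+1).$$

This remains an upper bound when $k+1=M$, because a positive term is then absent. From $q\le e^{\beta\mu-u}$ we get $q-1\le(e^{\beta\mu}-1)-u+u^2/2$. Hence the contribution of $x$ is at most

$$\nabla^2\varphi(k)-w-\beta Uk+O(\beta^{2/3}).\tag{9}$$

At any other site the two death rates agree, and the birth rates differ only at free neighbors $y$ of $x$. These neighbors contribute at most

$$\sum_{y\sim x}q_y(n)(1-e^{-\beta K_{xy}})\varphi(n_y+1)\le e^{\beta\mu}\sum_{y\sim x}\beta K_{xy}(n_y+1+\eta L)\le w+\tfrac12\beta UL+O(\beta).\tag{10}$$

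The terms $\pm w$ in (9) and (10) cancel. This cancellation is what allows $K/U$ to be arbitrarily large. The total drift is at most

$$\nabla^2\varphi(k)-\beta Uk+\tfrac12\beta UL+O(\beta^{2/3}).$$

If $k\ge L$, then $-\beta Uk\le-\beta UL$. If $k\le L$, then $\nabla^2\varphi(k)\le-2\eta/(27L)=-\beta UL$. Both terms are always nonpositive, and $\beta UL$ is of order $\beta^{1/2}$. So for small $\beta$ the drift is at most

$$-\tfrac14\beta UL\le-\lambda\,\mathsf d(n,n'),\qquad\lambda:=\tfrac18\beta UL=\frac{U\sqrt\beta}{8\sqrt{27Q}}.$$

Choose $\gamma>0$ so small that $P=1+\gamma\mathcal L$ and its coupled version are transition matrices with positive diagonal. Since $\mathsf d$ is a path metric, we conclude that for every function $f$ on $\Omega^\Lambda$,

$$\operatorname{Lip}_{\mathsf d}(Pf)\le(1-\gamma\lambda)\operatorname{Lip}_{\mathsf d}(f).\tag{11}$$

*Step 2: dependence on the pinned values.* Let $\sigma,\sigma'$ be pinnings with the same free set $\Lambda$, and let $\mathcal L,\mathcal L'$ be their generators. We have $P^jf\to\mathbb E^\sigma f$, and $\nu^{\sigma'}$ is stationary for $\mathcal L'$. Therefore

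$$\mathbb E^\sigma f-\mathbb E^{\sigma'}f=\gamma\sum_{j\ge0}\mathbb E^{\sigma'}\big[(\mathcal L-\mathcal L')P^jf\big].$$

The two generators differ only in their birth rates, which satisfy

$$|p_x-p_x'|\le e^{\beta\mu}\beta K(n_x+1)\sum_{y\sim x,\ y\notin\Lambda}|\sigma_y-\sigma_y'|.$$

By (11) and Lemma 1, and because $\lambda$ is of order $\sqrt\beta$,

$$|\mathbb E^\sigma f-\mathbb E^{\sigma'}f|\le\frac2\lambda\operatorname{Lip}_{\mathsf d}(f)\sum_{x\in\Lambda}\mathbb E^{\sigma'}|p_x-p'_x|\le C\operatorname{Lip}_{\mathsf d}(f)\sum_{y\notin\Lambda}|\sigma_y-\sigma'_y|.$$

Since $g\ge1$, Kantorovich duality gives a coupling with

$$\mathbb E\sum_{x\in\Lambda}|n_x-n_x'|\le C\sum_{y\notin\Lambda}|\sigma_y-\sigma_y'|.\tag{12}$$

*Step 3: an arbitrary change at one site.* Let $\tau,\tau'$ be adjacent at $v$. If $v$ is free in one of them, the corresponding measure is a mixture of measures with $v$ pinned. We may therefore assume that $v$ is pinned in both. Let $\Lambda$ be their common free set.

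Sample the free neighbors of $v$ independently under the two measures. By (M), the conditional laws of the remaining sites no longer depend on the value at $v$, so we can couple them by (12). Lemma 1 then gives

$$\Phi:=\sqrt\beta\;\mathbb E\sum_{x\in\Lambda}|n_x-n'_x|\le C\sqrt\beta\sum_{y\sim v,\ y\in\Lambda}\mathbb E(n_y+n_y')\le C.$$

*Step 4: exact agreement.* The conditional law of a free site $x$ is $\pi_\zeta(k)\propto e^{-\beta W_x(k)-\beta\zeta k}$ on $\Omega$, where $\zeta=\sum_{y\sim x}K_{xy}n_y\ge0$. We have $\partial_\zeta\pi_\zeta(k)=-\beta(k-\mathbb E_{\pi_\zeta}k)\pi_\zeta(k)$. By Lemma 1, a maximal coupling $(k,k')$ of $\pi_\zeta$ and $\pi_{\zeta'}$ therefore satisfies

$$\mathbb P(k\ne k')+\sqrt\beta\,\mathbb E|k-k'|\le\sum_{j\in\Omega}(1+\sqrt\beta j)\,|\pi_\zeta(j)-\pi_{\zeta'}(j)|\le C\min\{1,\sqrt\beta\,|\zeta-\zeta'|\}.\tag{13}$$

Partition $\Lambda$ into $\mathfrak d+1$ independent sets. For each set in turn, resample its sites in both copies from their conditional laws, using maximal couplings. This preserves both marginal distributions.

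In (13), use the first entry of the minimum at the neighbors of $v$ and the second entry elsewhere. In one round, both the new value of $\Phi$ and the expected number of disagreements in the resampled set are then at most $C(\Phi+1)$. A resampled set is not changed again. After $\mathfrak d+1$ rounds, the expected total number of disagreements is thus bounded by a constant $C_0$. None of the four steps involves $J$. ∎

### 5.3 Norm Estimates and the Local Expansion

We write the Dyson series as a sum and integral over *paths*. A path consists of initial occupation numbers, jump times in $(0,\beta)$, and, for each jump, an edge together with one of its four monomials in $I$. These data determine occupation numbers $n(s)$ for $0\le s\le\beta$, which must stay nonnegative. The path contributes

$$(\text{product of the matrix elements of the jumps})\cdot e^{-\int_0^\beta W(n(s))\,ds}\;|n(\beta)\rangle\langle n(0)|.$$

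**Lemma 5.** *Consider a model satisfying (3) on a set of sites $\Gamma$, and put $z_x=\sum_{k\ge0}e^{-\beta W_x(k)}$. For a set $G$ of edges inside $\Gamma$, let $T_{\Gamma,G}$ be the contribution of the paths that use exactly the edges of $G$ and have $n_x>M$ on $\Gamma\setminus V_G$. For small $\beta$ and $0\le t\le1$,*

$$\|e^{tN_{X\cap\Gamma}}T_{\Gamma,G}\|_1\le C^{|\Gamma|}\,\beta^{|G|/2+|\Gamma\setminus V_G|/4}\,e^{Ct^2|X|/\beta}\prod_{x\in\Gamma}z_x,\tag{14}$$

$$Z_\Gamma:=\sum_{n\in\Omega^\Gamma}e^{-\beta W(n)}\ge C^{-|\Gamma|}\prod_{x\in\Gamma}z_x.\tag{15}$$

**Proof.** We bound the trace norm by the total absolute weight of the paths. Fix the jump times, edges and monomials, and drop the nonnegative terms $K_{xy}n_xn_y$. The sum over initial occupations then factorizes over sites. Put $t_x=t$ for $x\in X$ and $t_x=0$ otherwise.

Suppose that site $x$ takes part in $m_x\ge1$ jumps. We parametrize its initial value by $j=\min_sn_x(s)\ge0$, which is a translate of it. Then $j\le n_x(s)\le j+m_x$, so each ladder operator at $x$ contributes at most $\sqrt{j+m_x}$. The increments of $W_x$ satisfy $W_x(i+1)-W_x(i)\ge Ui-\mu$, so $W_x(n_x(s))\ge W_x(j)-C$. Finally, $y^m\le m!\,e^y$ for $y\ge0$, which gives

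$$(j+m_x)^{m_x/2}\le\beta^{-m_x/4}\sqrt{m_x!}\;e^{\sqrt\beta(j+m_x)}.$$

By Lemma 1, the factor of site $x$ is therefore at most

$$C\sum_{j\ge0}(j+m_x)^{m_x/2}e^{t_x(j+m_x)-\beta W_x(j)}\le(e^2\beta^{-1/4})^{m_x}\sqrt{m_x!}\;e^{C(1+t_x^2/\beta)}z_x .$$

A site with no jumps and $n_x>M$ contributes at most $e^{-\sqrt\beta M}e^{C(1+t_x^2/\beta)}z_x$. Here $e^{-\sqrt\beta M}\le e^{-\beta^{-1/6}}\le C\beta^{1/4}$.

We now count the paths as in [1]. Suppose that each edge $\ell\in G$ is used $m_\ell\ge1$ times, and let $m=\sum_\ell m_\ell$. There are $m!/\prod_\ell m_\ell!$ orderings of the edges and $4^m$ choices of monomials, each monomial having a coefficient of modulus at most $J$. The time simplex has volume $\beta^m/m!$. We have $\sum_xm_x=2m$, and the multinomial bound $m_x!\le\mathfrak d^{m_x}\prod_{\ell\ni x}m_\ell!$ gives

$$\prod_x\sqrt{m_x!}\le\mathfrak d^m\prod_\ell m_\ell!.$$

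All factorials cancel, and the factors that depend on the multiplicities combine to at most $(4e^4J\mathfrak d\sqrt\beta)^m$. Summing over $m_\ell\ge1$ gives $(C\sqrt\beta)^{|G|}$. Since $|G|\le\mathfrak d|\Gamma|$, this proves (14).

For (15), let $\pi_x=e^{-\beta W_x}/z_x$. Lemma 1 gives $\pi_x(\Omega)\ge\frac12$ for small $\beta$, and it shows that $\pi_x$ conditioned on $\Omega$ has mean at most $C\beta^{-1/2}$. Jensen's inequality for the product of these conditioned laws yields $Z_\Gamma\ge e^{-C|\Gamma|}\prod_x(z_x/2)$. ∎

If the restriction $n_x>M$ is dropped, the same estimate shows that the full path expansion converges absolutely in trace norm for small $\beta$. We may therefore rearrange it freely.

**Proof of Lemma 3.** Expand $e^{-\beta H^\tau}$ in paths. Call a free site *active* if it takes part in a jump or if its occupation exceeds $M$. To each path we assign the union $\Gamma$ of those components of its active set that meet $B$.

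Fix $\Gamma\subseteq\Lambda_\tau$ attached to $B$, and put $\Gamma^+=\Lambda_\tau\cap(B\cup\Gamma\cup\partial\Gamma)$. A path is assigned $\Gamma$ exactly when all sites of $\Gamma$ are active and all sites of $\Gamma^+\setminus\Gamma$ are inactive. The inactive sites then carry constant values $\sigma\in\Omega^{\Gamma^+\setminus\Gamma}$, and no jump touches them.

No edge joins $\Gamma$ to $\Lambda_\tau\setminus\Gamma^+$. The path therefore splits into a path on $\Gamma$ and an unconstrained path on $\Lambda_\tau\setminus\Gamma^+$. Their energies add, and summing over the interleavings of their jump times factorizes the time integrals.

Let $W_\Gamma^\sigma$ collect the terms of $W$ that involve a site of $\Gamma$, with the values on $\partial\Gamma$ taken from $\sigma$ and $\tau$. This potential satisfies (3). Define $T_{\Gamma,G}^\sigma$ and $Z_\Gamma^\sigma$ from it as in Lemma 5, and put $T_\Gamma^\sigma=\sum_GT^\sigma_{\Gamma,G}$. We have shown that

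$$Z(\tau)\rho^\tau=\sum_\Gamma\sum_\sigma T_\Gamma^\sigma\otimes F_\Gamma^\sigma .$$

Here $F_\Gamma^\sigma$ acts on $V\setminus\Gamma$. It is the Boltzmann operator of the remaining terms on $\Lambda_\tau\setminus\Gamma^+$, tensored with the projections onto $\sigma$ and onto the pinned values of $\tau$.

If we also pin $\Gamma$ to some $n_\Gamma\in\Omega^\Gamma$, we obtain the pinning $\tau_\Gamma^n$ with $n=(n_\Gamma,\sigma)$ on $\Gamma^+$. By construction,

$$Z(\tau_\Gamma^n)\operatorname{Tr}_\Gamma\rho^{\tau_\Gamma^n}=e^{-\beta W_\Gamma^\sigma(n_\Gamma)}F_\Gamma^\sigma .$$

Summing over $n_\Gamma$ and setting $A_\Gamma(n)=T_\Gamma^\sigma/Z_\Gamma^\sigma$, we get

$$Z(\tau)\rho^\tau=\sum_\Gamma\sum_{n\in\Omega^{\Gamma^+}}Z_0(\tau_\Gamma^n)\,\Xi(\tau_\Gamma^n)\,A_\Gamma(n)\otimes\operatorname{Tr}_\Gamma\rho^{\tau_\Gamma^n}.$$

The ratio $Z_0(\tau_\Gamma^n)/Z_0(\tau)$ is the $\nu^\tau$-probability of the pattern $n$ on $\Gamma^+$. Dividing by $Z_0(\tau)$ therefore gives (5).

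There are at most $2^{\mathfrak d|\Gamma|}$ choices of $G$, and $|G|\ge|V_G|/2$. Hence (14) and (15) give (6). ∎

### 5.4 Ratios of Partition Functions

**Proof of Lemma 4.** Put $\kappa=8\mathfrak d^2b\delta$ and $\varepsilon=8\kappa$, and take $\beta$ so small that $\varepsilon b\le\ln2$. Note that $b\ge\mathfrak d+1$.

We prove by induction on $j$ that the claim holds for adjacent pinnings that each have at most $j$ free sites. For $j=0$ we have $\Xi=1$.

Let $\tau,\tau'$ be adjacent at $v$, each with at most $j\ge1$ free sites, and let $B$ be a good ball. If neither pinning has a free site in $B$, then $\Xi(\tau)=\Xi(\tau')$ by (M). Otherwise, pinning all of $B$ leaves at most $j-1$ free sites. The induction hypothesis then applies to every pinning obtained by pinning $B$ and possibly further sites.

Let $F(n)=\Xi(\tau[n,B])=\Xi(\tau'[n,B])$. Pinning the additional sites one at a time gives

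$$\Xi(\tau_\Gamma^n)\le e^{\varepsilon(\mathfrak d+1)|\Gamma|}F(n)\le2^{|\Gamma|}F(n).$$

Taking the trace of (5) and using (6) and (2), we find

$$\Big|\frac{\Xi(\tau)}{\mathbb E^\tau F}-1\Big|\le\sum_{\Gamma\ne\emptyset}(2\delta)^{|\Gamma|}\le e^{4\mathfrak d^2b\delta}-1\le\kappa .$$

Thus $|\ln\Xi(\tau)-\ln\mathbb E^\tau F|\le2\kappa$, and the same holds for $\tau'$.

By (M), $F$ depends only on the values at distance exactly $r$ from $v$. By the induction hypothesis, changing one of them changes $\ln F$ by at most $\varepsilon$. In particular, $\max F\le e^{\varepsilon b}\min F\le2\min F$. The coupling (4) now gives

$$|\mathbb E^\tau F-\mathbb E^{\tau'}F|\le\frac\varepsilon{16}\max F\le\frac\varepsilon8\min F .$$

Hence $|\ln\Xi(\tau)-\ln\Xi(\tau')|\le4\kappa+\varepsilon/8\le\varepsilon$, which closes the induction. ∎

## 6 Implications of the Main Theorems

### 6.1 Unbounded Observables

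**Proof of Corollary 1.** Put $\mathsf D=\rho_{X\cup Y}-\rho_X\otimes\rho_Y$ and $\mathsf P=e^{\sqrt\beta N_{X\cup Y}}$. Then

$$|C_\beta(O_X,O_Y)|\le\|O_Xe^{-\sqrt\beta N_X}\|\,\|O_Ye^{-\sqrt\beta N_Y}\|\,\|\mathsf P\mathsf D\|_1 .$$

For any state $\varrho$ and any $u>0$, the Cauchy-Schwarz inequality gives

$$\|\mathsf P\,\mathbf 1[\mathsf P>u]\,\varrho\|_1\le u^{-1}[\operatorname{Tr}(\mathsf P^4\varrho)]^{1/2}.$$

Apply this to both states in $\mathsf D$, and use Theorem 1 with $t=4\sqrt\beta\le1$. This yields

$$\|\mathsf P\mathsf D\|_1\le u\,\Delta(X,Y)+u^{-1}C^{|X|+|Y|}.$$

Now take $u=e^{\operatorname{dist}(X,Y)/(2\xi)}$ and apply Theorem 2(a). ∎

### 6.2 Absence of Entropic Order

**Proof of Corollary 2.** Frozen occupations preserve (3), so all our estimates apply. Fix a finite set $X$ and an integer $\ell\ge1$. Let $S_\ell$ be the set of sites at distance $\ell$ from $X$, so that $|S_\ell|\le|X|(2\ell+1)^D$.

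Suppose that the box contains all sites within distance $\ell$ of $X$. Pinning $S_\ell$ to zero produces a marginal on $X$ that depends neither on the box nor on the frozen values. By Proposition 1, this marginal is within $4|S_\ell|e^{-\ell/\xi}$ of the unpinned one.

This error tends to zero as $\ell\to\infty$. The marginals therefore form a Cauchy sequence, and all choices give the same limit. Uniqueness implies that the limit has every lattice symmetry of the couplings. By Theorem 1, the moments of $n_x$ converge as well. For translation-invariant couplings, the two sublattices thus have equal densities. ∎

## 7 Discussions

### 7.1 Optimality and Comparisons

The next proposition shows that the residual correlations at high temperature are real, and that they can have arbitrarily long range.

**Proposition 2.** *Consider path graphs with $J=0$, $\mu_x=0$, $U_x=U$ and $K_{xy}=K>0$. There is $\theta_0\in(0,1)$, depending only on $K/U$ and tending to $1$ as $K/U\to\infty$, with the following property. Suppose that $\Delta(\{x\},\{y\})\le c\,\vartheta^{\operatorname{dist}(x,y)}$ holds on all paths along a sequence $\beta\to0$, with $c$ and $\vartheta$ fixed. Then $\vartheta\ge\theta_0$.*

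**Proof.** On a fixed path, the variables $y_x=\sqrt{\beta K}\,n_x$ converge in law as $\beta\to0$. The limit is the chain on $(0,\infty)$ with transfer kernel

$$\mathsf T(y,y')=e^{-ay^2/2}\,e^{-yy'}\,e^{-ay'^2/2},\qquad a=\frac U{2K}.$$

This kernel is Hilbert-Schmidt, symmetric, strictly positive and not of rank one. Its eigenvalues, ordered by modulus, therefore satisfy $\lambda_1>|\lambda_2|>0$. Let $\psi_i$ be the eigenfunctions, with $\psi_1>0$.

Choose a bounded continuous real function $f$ with $\langle\psi_2,f\psi_1\rangle\ne0$. As the path grows in both directions, the covariance of $f(y_0)$ and $f(y_d)$ tends to

$$\sum_{i\ge2}(\lambda_i/\lambda_1)^d\langle\psi_i,f\psi_1\rangle^2.$$

Taking $d$ even and large shows that $\vartheta\ge\theta_0:=|\lambda_2|/\lambda_1$.

At $a=0$, the operator $\mathsf T$ is the Laplace transform on $L^2(0,\infty)$. Its square is the Carleman operator with kernel $(y+y')^{-1}$, whose spectrum is $[0,\pi]$ and is purely continuous. Hence $\lambda_1\le\sqrt\pi$ for every $a$. As $a\to0$, $\mathsf T$ converges strongly to the Laplace transform. The min-max principle, applied to two-dimensional subspaces, then gives $\liminf|\lambda_2|\ge\sqrt\pi$. Thus $\theta_0\to1$. ∎

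The hypothesis $K<\infty$ cannot be dropped. For $K=\infty$ and $J=0$, the occupied sites form a hard-core lattice gas with activity $\sum_{k\ge1}e^{-\beta W_x(k)}$, which diverges as $\beta\to0$. On $\mathbb Z^D$ with $D\ge2$, this gas has two phases at large activity [16]. The same mechanism appears in [6]. The findings of [7] indicate that the hypothesis $U>0$ cannot be dropped either.

### 7.2 The On-Site Case

For $K=0$, the same argument gives the trace-norm bound with the decay rate of [1].

**Proposition 3.** *If $K=0$ and $\beta$ is small, then with $m=\min\{|X|,|Y|\}$,*

$$\Delta(X,Y)\le4me^m(C\sqrt\beta)^{\operatorname{dist}(X,Y)}.$$

**Proof.** Let $\rho^\Lambda$ and $Z^\Lambda$ be the state and the partition function with $V\setminus\Lambda$ pinned to zero. Fix $B\subseteq\Lambda$. We sort the paths by the union $G$ of those components of their set of used edges that touch $B$, and we put $\Gamma=B\cup V_G$.

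Since $K=0$, each path splits into independent parts on $\Gamma$ and on $\Lambda\setminus\Gamma$. The Gibbs variational principle gives $Z^{\Lambda\setminus\Gamma}\prod_{x\in\Gamma}z_x\le Z^\Lambda$ [1, Lemma 4]. Together with (14) applied to $V_G$, this yields

$$\rho^\Lambda=\sum_{G\text{ attached to }B}A_G\otimes\operatorname{Tr}_\Gamma\rho^{\Lambda\setminus\Gamma},\qquad\|A_G\|_1\le(C_1\sqrt\beta)^{|G|},$$

for a constant $C_1$. If $|G|=k$, then $\Gamma\setminus B$ has at most $k$ sites, all within distance $k$ of $B$.

Put $\vartheta=4\mathfrak d^2C_1\sqrt\beta<1$, and let $f(\Lambda)=\operatorname{Tr}(O\rho^\Lambda)$ for an operator $O$ on $X$ with $\|O\|\le1$. Let $\Theta\ge2$ be the least number such that $|f(\Lambda)-f(\Lambda\setminus v)|\le\Theta\vartheta^{\operatorname{dist}(v,X)}$ for all $\Lambda$ and $v\in\Lambda$.

For $v\in X$ this difference is at most $2$. For $d=\operatorname{dist}(v,X)\ge1$, expand $\operatorname{Tr}[(O-f(\Lambda\setminus v))\rho^\Lambda]$ with $B=\{v\}$. The term $G=\emptyset$ vanishes. As in (8), the other terms sum to at most

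$$\sum_{k\ge1}\mathfrak d^{2k}(C_1\sqrt\beta)^k\,k\,\Theta\vartheta^{d-k}=\tfrac49\Theta\vartheta^d .$$

Hence $\Theta=2$.

Finally, repeat the proof of Theorem 2(a) with $B=Y$, $m=|Y|$ and $d=\operatorname{dist}(X,Y)$. A set $G$ with $k$ edges contributes at most

$$4(m+k)(C_1\sqrt\beta)^k\vartheta^{d-k}\le4m\,\vartheta^d(2\mathfrak d^2)^{-k}.$$

Summing with (2) completes the proof. ∎

## 8 Conclusion and Outlook

We have shown that high-temperature clustering, the low-boson-density inequality and uniqueness of the thermodynamic limit hold for the extended Bose-Hubbard class with any $U>0$ and any finite repulsion $K$. The mechanism is the cancellation between (9) and (10): the rate at which a discrepancy spreads to its neighbors is offset by the rate at which those neighbors suppress it.

Several questions remain open. We have not optimized the dependence of $\beta_c$ and $\xi$ on $K/U$. On graphs of exponential growth, Theorem 2(a) still contains the factor $e^{C\beta^{1/4}m}$, which we do not know how to remove. Attractive couplings, power-law repulsion and density-assisted tunneling are not covered by our argument.
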